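\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Nearly Exact Bounds for Noisy k-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In noisy $k$-means++, an adversary may change every sampling probability of the $k$-means++ algorithm by a factor of $1\pm\eps$. Grunau, \"Oz\"udo\u{g}ru, and Rozho\v{n} [ESA 2023] showed that the expected approximation ratio stays $O(\log k)$. The best bound known so far, due to Shah [2026], is $5\rho^4(\ln k+2)$, where $\rho=\frac{1+\eps}{1-\eps}$.

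We prove an upper bound of $2\rho^2H_{k-1}+5\rho$ for all $k$ and all $0\le\eps<1$, and a lower bound of $\bigl(1+\frac{\ln(1+\eps)}{\eps}-o(1)\bigr)\rho^2\ln k$ for every fixed $0<\eps<1$. The two leading constants differ by a factor of at most $\min\{1+\eps/4,\,1.19\}$. If the adversary may also give the algorithm additional centers for free, the ratio is exactly $(2+o(1))\rho^2\ln k$.
\end{abstract}

\section{Introduction}

The input to the $k$-means problem is an integer $k$ and a finite multiset $X$ of points in $\R^d$. For a set $C\subseteq\R^d$ of centers, put $\phi(x,C)=\min_{c\in C}\|x-c\|^2$ and $\phi(Y,C)=\sum_{x\in Y}\phi(x,C)$. The task is to find $k$ centers with small cost $\phi(X,C)$. We denote the minimum by $\OPT$.

The $k$-means++ algorithm of Arthur and Vassilvitskii \cite{AV07} draws one center uniformly from $X$, and each further center with probability proportional to its current cost. They proved that its expected cost is at most $8(\ln k+2)\OPT$. Makarychev, Reddy, and Shan \cite{MRS20} replaced the $8$ by $5$. Recently, Reddy \cite{Red26} determined the worst-case ratio exactly. It equals $2H_{k-1}+2$ for $k\ge19$ and is never smaller than that, where $H_j=1+\frac12+\dots+\frac1j$.

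Bhattacharya, Eube, R\"oglin, and Schmidt \cite{BERS20} asked what happens when the sampling probabilities are only approximately right. In their model, Algorithm~\ref{alg:noisy}, the distribution of each step is chosen by an adversary who has seen the earlier steps. Throughout the paper we write
\[
\rho=\frac{1+\eps}{1-\eps},
\]
and we let $R_k(\eps)$ be the supremum of $\E[\phi(X,C)]/\OPT$ over all adversaries and all inputs with $\OPT>0$.

\begin{algorithm}[h]
\caption{Noisy $k$-means++}
\label{alg:noisy}
Input: $X$, $k$, $0\le\eps<1$
\begin{algorithmic}[1]
\State Draw $c_1\in X$, where each point has probability between $\frac{1-\eps}{|X|}$ and $\frac{1+\eps}{|X|}$. Let $C_1=\{c_1\}$.
\For{$t=1,\dots,k-1$}
\State Draw $c_{t+1}\in X$, where $x$ has probability between $(1-\eps)\frac{\phi(x,C_t)}{\phi(X,C_t)}$ and $(1+\eps)\frac{\phi(x,C_t)}{\phi(X,C_t)}$.
\State Let $C_{t+1}=C_t\cup\{c_{t+1}\}$.
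\EndFor
\State \Return $C=C_k$
\end{algorithmic}
\end{algorithm}

The bound of \cite{BERS20} for constant $\eps$ was $O(\log^2k)$. Grunau, \"Oz\"udo\u{g}ru, and Rozho\v{n} \cite{GOR23} improved it to $O(\log k)$ for $\eps<1/2$, with a large constant, and asked whether one can come within a factor of $1+O(\eps)$ of the analysis in \cite{AV07}. Shah \cite{Sha26} answered this by proving $R_k(\eps)\le8\rho^4(\ln k+2)$, and noted that \cite{MRS20} turns the $8$ into $5$. Shah also showed that a loss of $1+\Omega(\eps)$ is unavoidable. This leaves open both the right power of $\rho$ and the constant in front of it.

We determine the power, and we determine the constant up to a small factor. Our upper bound holds even against a stronger adversary who, after each step, may add arbitrary \emph{free centers} to $C_t$. Free centers do not count towards $k$, but they lower the costs and hence change the sampling probabilities. They correspond to the weight decreases in the sampling game of \cite{BERS20,GOR23,Sha26}. Let $R_k^+(\eps)$ be the worst-case ratio against this adversary.

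\begin{theorem}
\label{thm:upper}
For all $k\ge1$ and $0\le\eps<1$, we have $R_k(\eps)\le R_k^+(\eps)\le2\rho^2H_{k-1}+5\rho$.
\end{theorem}

Together with \cite{Red26}, this gives $R_k(\eps)\le\rho^2(R_k(0)+3)$. So, up to an additive constant, noisy $k$-means++ is within a factor of $1+O(\eps)$ of the true ratio of $k$-means++. The next theorem shows that the factor $\rho^2$ is essentially necessary.

\begin{theorem}
\label{thm:lower}
Fix $0<\eps<1$. As $k\to\infty$,
\[
R_k(\eps)\ge\Bigl(1+\frac{\ln(1+\eps)}{\eps}-o(1)\Bigr)\rho^2\ln k
\qquad\text{and}\qquad
R_k^+(\eps)=(2+o(1))\,\rho^2\ln k .
\]
\end{theorem}

\begin{remark}
We do not determine the exact leading constant of $R_k(\eps)$ for fixed $\eps>0$. The quotient of our upper and lower constants is $2/\bigl(1+\frac{\ln(1+\eps)}{\eps}\bigr)$. This is at most $2/(1+\ln2)<1.19$, and it is at most $1+\eps/4$ because $\ln(1+\eps)\ge\frac{2\eps}{2+\eps}$. By the second part of Theorem~\ref{thm:lower}, a better upper constant would need an argument that fails in the presence of free centers.
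\end{remark}

\paragraph{Related Work}
Our upper bound builds on three earlier ideas. Charging for the steps that hit an already covered cluster goes back to Dasgupta \cite{Das13} and was adapted to noise in \cite{BERS20}. The amount we charge is an integral of Shah's high--low statistic \cite{Sha26}. The idea that a second hit repairs a badly placed center is Reddy's \cite{Red26}, as are the split of a cluster into inner and outer points and the use of the triangle inequality to play them against each other. What we add is a potential function that carries this repair argument through adversarial noise. It loses only the three factors $1+\rho$, $1+\eps$ and $\rho$, whose product is $2\rho^2$. Our lower bound keeps the outline of one costly cluster among many isolated points, familiar from the noiseless lower bounds \cite{AV07,Red26}, and adds a multi-scale adaptive adversary. For the noiseless algorithm, see also Kaplan and Naori \cite{KN26}, who treat other exponents and oversampling. The greedy variant is analyzed in \cite{BERS20,GORT23}.

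\section{Reduction to a Sampling Game}
\label{sec:game}

Both theorems go through the following process, which appears in \cite{BERS20,GOR23}. In this section we recall it, state our two main lemmas, and derive the theorems from them.

\begin{definition}[Sampling process]
We are given a finite set of elements with nonnegative weights. In each round, an adversary may first lower some weights. It then chooses a distribution in which the probability of each element is between $1-\eps$ and $1+\eps$ times its share of the total weight. One element is drawn from this distribution and deleted. The process ends when one element is left. An adversary is \emph{static} if it never lowers a weight.
\end{definition}

Randomized adversaries are no stronger than deterministic ones, here and in Algorithm~\ref{alg:noisy}, since we can fix their random bits. We use randomized adversaries for lower bounds and deterministic ones for upper bounds.

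The technical result of \cite{GOR23} is an $O(1)$ bound on the \emph{adversarial advantage}. This is the supremum, over all starting sets, adversaries and rounds, of the expected average weight after that round divided by the initial average weight. We obtain its exact value along the way.

\begin{theorem}
\label{thm:advantage}
For every $0<\eps<1$, the adversarial advantage equals $\rho$.
\end{theorem}

The upper bound in Theorem~\ref{thm:advantage} is an immediate consequence of the next lemma, which is Shah's argument \cite[Section~3]{Sha26} in the form we need. Given a weighted set and $s>0$, let $b_s$ be the number of elements of weight greater than $\rho s$, and let $\ell_s$ be the number of elements of weight at most $s$. Define the \emph{price} of the set as
\[
\Psi=\rho\int_0^\infty Z_s\,ds,\qquad\text{where } Z_s=\frac{b_s}{b_s+\ell_s}\ \text{ if } b_s>0\ \text{ and } Z_s=0\ \text{ otherwise.}
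\]

\begin{lemma}
\label{lem:price}
The price of a nonempty set lies between its average weight and $\rho$ times its average weight. Lowering weights does not increase the price. Suppose that at most one element is deleted, and that for some $T>0$ each element of weight $w$ is deleted with probability in $[(1-\eps)w/T,(1+\eps)w/T]$. Then the price does not increase in expectation.
\end{lemma}

\begin{proof}
If there are $u$ elements, then $b_s/u\le Z_s\le(u-\ell_s)/u$, and integrating gives the first claim. Lowering weights cannot increase $b_s$ or decrease $\ell_s$, which gives the second.

For the third, fix $s$ and write $b=b_s$, $\ell=\ell_s$. If $b=0$ or $\ell=0$, then $Z_s$ cannot increase. Otherwise let $D=(b+\ell)(b+\ell-1)$. Deleting one of the $b$ heavy elements changes $Z_s$ by $-\ell/D$, and deleting one of the $\ell$ light elements changes it by $b/D$. Other deletions do not change it. A heavy element has probability at least $(1+\eps)s/T$ and a light one at most that, so the expected change is at most $0$.
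\end{proof}

Now fix an optimal partition of $X$ into $k$ nonempty clusters. For a cluster $A$, let $\phi^*(A)$ be its cost with respect to its mean, so that $\sum_A\phi^*(A)=\OPT$. From now on, $C_t$ includes the free centers added before step $t+1$. A cluster is \emph{covered} once a point of it has been drawn, and a step is \emph{wasted} if it draws from a cluster that is already covered. Let $\Psi_t$ be the price of the set of clusters that are uncovered after step $t$, with weights $\phi(A,C_t)$. If step $t+1$ is wasted on $A$, we \emph{charge} $\Psi_t$ to $A$. Should the cost drop to zero, the run ends and we keep all quantities frozen; the price is then zero.

Let $\widetilde\Psi_t$ be the price after deleting the cluster newly covered in step $t+1$, if there is one, but before updating the weights. By Lemma~\ref{lem:price}, conditioned on the first $t$ steps,
\begin{equation}
\label{eq:super}
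\Psi_{t+1}\le\widetilde\Psi_t,\qquad \E[\widetilde\Psi_t]\le\Psi_t,\qquad\text{and}\qquad\widetilde\Psi_t=\Psi_t\ \text{ if step $t+1$ is wasted.}
\end{equation}
Our first main lemma is proved in Section~\ref{sec:charges}.

\begin{lemma}
\label{lem:charge}
The expected total charge to a cluster $A$ is at most $2\rho^2H_{k-1}\,\phi^*(A)$.
\end{lemma}

For the covered clusters we use a known bound.

\begin{lemma}[Lemma 4.1 in \cite{MRS20}]
\label{lem:five}
Let $C$ be a nonempty set of centers with $\phi(A,C)>0$. If $c\in A$ is drawn with probability $\phi(c,C)/\phi(A,C)$, then $\E[\phi(A,C\cup\{c\})]\le5\phi^*(A)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the step in which $A$ becomes covered and on all earlier steps. The probability of each point of $A$ is then at most $\rho$ times what it would be without noise. By Lemma~\ref{lem:five}, the expected cost of $A$ after this step is at most $5\rho\,\phi^*(A)$. If this is the first step, the bound is even $2\rho\,\phi^*(A)$, because a uniform center has expected cost $2\phi^*(A)$. Costs never increase, so the covered clusters contribute at most $5\rho\,\OPT$ in expectation.

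In a run with $k$ steps, the number of clusters left uncovered equals the number of wasted steps, and their average cost is at most $\Psi_k$. So the uncovered clusters cost at most $\Psi_k$ per wasted step, which also holds trivially if the run ends early. By \eqref{eq:super}, given any history in which step $t+1$ is wasted, the expectation of $\Psi_k$ is at most $\Psi_t$. Hence the expected cost of the uncovered clusters is at most the expected sum of all charges. By Lemma~\ref{lem:charge}, this is at most $2\rho^2H_{k-1}\OPT$.
\end{proof}

Our second main lemma is proved in Section~\ref{sec:process}, together with the lower bound in Theorem~\ref{thm:advantage}.

\begin{lemma}
\label{lem:spare}
Fix $0<\eps<1$ and $\zeta>0$, and let $\Gamma=\rho$. For every sufficiently large $k$, there is a set $E$ of at most $k/2$ elements with positive weights that has the following property. If we add one element of sufficiently small weight $h>0$, then some adversary makes the expected weight of the last element at least $(1-\zeta)(1+\eps)\,\Gamma\,h\ln k$. With $\Gamma=\frac\rho2\bigl(1+\frac{\ln(1+\eps)}\eps\bigr)$, the same is achieved by a static adversary.
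\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $E$ from Lemma~\ref{lem:spare}, with weights $w(e)$, and let $g=k-|E|\ge k/2$. Take a regular simplex with $g$ vertices and unit edges. Let one vertex be the origin, and call another one $v$. For a large integer $M$, the input consists of
\begin{itemize}
\item $M$ copies of each vertex,\footnote{Repeated points are not essential. Carry out the construction for some $\eps'<\eps$, move the copies slightly apart, and let the adversary use the same factors, renormalized. For a small enough move, this is allowed at noise level $\eps$, and the expected cost and $\OPT$ change arbitrarily little. Then let $\eps'\to\eps$.}
\item one point $o$ at squared distance $\delta=M^{-2}$ from $v$, and
\item for each $e\in E$, one point $x_e$ at squared distance $w(e)$ from the origin.
\end{itemize}
The vectors $o-v$ and $x_e$ are orthogonal to each other and to the simplex. Clearly $0<\OPT\le\delta$. We keep $k$ fixed and let $M\to\infty$.

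In the first $g$ steps, the adversary acts only while all centers are vertices other than $v$ and some $j\ge1$ of these vertices have not been drawn. It then multiplies the probability of each copy of $v$ by $1-\eps$ and that of $o$ by $1+\eps$. It restores the total by a common factor on the copies of those $j$ vertices, and this factor lies in $[1,1+\eps]$. Such a step draws $v$ with probability $\frac{1-\eps}{j+1}+o(1)$ and $o$ with probability $(1+o(1))\frac{1+\eps}{(j+1)M}$.

With probability $1-o(1)$, the first $g$ steps draw all $g$ vertices. In that case $o$ is left with cost $h=\delta$. With probability at least $(1-o(1))\rho\pi_k/M$, where
\[
\pi_k=1-\prod_{j=1}^{g-1}\Bigl(1-\frac{1-\eps}{j+1}\Bigr),
\]
they draw $o$ and all vertices except $v$. In that case the copies of $v$ are left with total cost $h=M\delta=1/M$.

In both cases, the only other points of positive cost are the points $x_e$, with cost $w(e)$. Drawing one of these $|E|+1$ locations does not change the costs of the others. The remaining $|E|$ steps are therefore exactly the sampling process of Lemma~\ref{lem:spare}, and the final cost is the weight of the last element. A weight can be lowered, without affecting the others, by a free center on the segment between the location and its nearest center. A static adversary needs no free centers. Letting $M\to\infty$, we see that the ratio is at least
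\[
(1+\rho\pi_k)(1-\zeta)(1+\eps)\,\Gamma\ln k .
\]
As $k\to\infty$ we have $\pi_k\to1$, and $(1+\rho)(1+\eps)=2\rho$. Since $\zeta$ was arbitrary, the ratio is at least $(2\rho\Gamma-o(1))\ln k$. The two values of $\Gamma$ give the two lower bounds, and Theorem~\ref{thm:upper} gives the matching upper bound on $R_k^+(\eps)$.
\end{proof}

\section{Analysis of the Charges}
\label{sec:charges}

In this section we prove Lemma~\ref{lem:charge}. Fix a cluster $A$ with $n$ points and mean $\mu$, and write $S=\phi^*(A)$. If $S=0$, then $A$ has cost zero once it is covered and is never charged, so assume $S>0$.

A center drawn from a noisy uniform distribution on $A$ leaves expected cost at most
\[
c=(1+\rho)S ,
\]
and we want to charge $A$ as if its cost were $c$. The first hit can be worse, because $D^2$ sampling may favor points far from $\mu$. But such a hit leaves the points near $\mu$ expensive, so one of them tends to be drawn later, which removes the excess. Our potential accounts for this repair.

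Let $r_x=n\|x-\mu\|^2/S$ and $\xi_x=(r_x-\rho)S$. Then $\sum_{x\in A}r_x=n$, and for every $y\in A$,
\begin{equation}
\label{eq:centroid}
\sum_{x\in A}\|x-y\|^2=(1+r_y)S=c+\xi_y .
\end{equation}
Call $x\in A$ \emph{inner} if $r_x\le\rho$, and \emph{outer} otherwise. Put $\eta_x=\max\{0,1-r_x/\rho\}\in[0,1]$, so that $\xi_x=-\rho S\eta_x$ for inner $x$. Let $B=\sum_{y\text{ outer}}(r_y-\rho)$. Then $B\le n$ and $\sum_x\eta_x=n-n/\rho+B/\rho\ge B$, that is,
\begin{equation}
\label{eq:balance}
\sum_{y\text{ outer}}\xi_y\le S\sum_{x\in A}\eta_x .
\end{equation}
For outer $y$, let $\kappa_y=\sum_{x\in A}\eta_x\|x-y\|^2$, which is positive by \eqref{eq:balance}.

\begin{definition}
\label{def:potential}
For $z,p\ge0$ and outer $y$, let $f_y(z,p)=\frac{2\xi_yzp}{2p+\kappa_yz}$, with value $0$ if $zp=0$. Let
\[
g_y(z,p)=\begin{cases}\xi_yz&\text{if $y$ is inner,}\\ \min\{p,\,f_y(z,p)\}&\text{if $y$ is outer.}\end{cases}
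\]
Define the \emph{clock} $z_t=(1+\eps)\rho H_{k-t}$ for $1\le t\le k$, and $z_{k+1}=0$. The \emph{potential} after step $t$ is
\[
V_t=\begin{cases}cz_{t+1}&\text{if $A$ is uncovered,}\\ cz_t+\min_yg_y(z_t,\Psi_t)&\text{if $A$ is covered,}\end{cases}
\]
where $y$ ranges over the points of $A$ drawn so far.
\end{definition}

Note that $-cz\le g_y(z,p)\le\xi_yz$, so $V_t\ge0$. The function $g_y$ is nondecreasing in $p$. The function $f_y$ is nondecreasing in both arguments and concave in $p$.

For the next three lemmas, fix $1\le t<k$ and condition on the first $t$ steps. Write $q(x)=\phi(x,C_t)$ and $T=\phi(X,C_t)>0$, and let $P$ be the distribution of $c_{t+1}$. There are $m=k-t$ steps left, and at least $m$ clusters are uncovered. The first lemma adapts the triangle inequality argument of \cite{Red26}.

\begin{lemma}
\label{lem:hit}
For all $z,p\ge0$, we have $\sum_{x\in A}P(x)\,g_x(z,p)\le2(1+\eps)Sp/T$.
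\end{lemma}

\begin{proof}
We may assume that $z,p>0$ and that an outer point exists, since otherwise no term is positive. Let $y$ be outer. For every $x\in A$, the triangle inequality and the Cauchy--Schwarz inequality give
\[
q(y)\le\bigl(\sqrt{q(x)}+\|x-y\|\bigr)^2\le\Bigl(zq(x)+\frac{2p}{\kappa_y}\|x-y\|^2\Bigr)\Bigl(\frac1z+\frac{\kappa_y}{2p}\Bigr).
\]
The last factor equals $\xi_y/f_y(z,p)$. Let $Q=\sum_x\eta_xq(x)$. Averaging over $x$ with weights $\eta_x$ yields
\[
q(y)f_y(z,p)\le\xi_y\,\frac{zQ+2p}{\sum_x\eta_x}.
\]
By \eqref{eq:balance}, the outer points thus contribute at most $(1+\eps)S(zQ+2p)/T$ to the sum in the lemma. The inner points contribute at most $-(1-\eps)\rho SzQ/T=-(1+\eps)SzQ/T$.
\end{proof}

\begin{lemma}
\label{lem:uncovered}
If $A$ is uncovered after step $t$, then $\E[V_{t+1}]\le V_t$.
\end{lemma}

\begin{proof}
If $m=1$, both sides are $0$. Let $m\ge2$, and put $T'=T-\phi(A,C_t)$. Let $p$ be the current price of the other uncovered clusters. There are at least $m-1$ of them, so $p\le\rho T'/(m-1)$ by Lemma~\ref{lem:price}.

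If $c_{t+1}=x\in A$, then $\Psi_{t+1}\le p$, and so $V_{t+1}\le V_t+g_x(z_{t+1},p)$. With probability at least $(1-\eps)T'/T$ we have $c_{t+1}\notin A$, and then $V_{t+1}=V_t-c(1+\eps)\rho/(m-1)$. By Lemma~\ref{lem:hit},
\[
\E[V_{t+1}]-V_t\le\frac{(1+\eps)\rho\,T'}{(m-1)T}\bigl(2S-(1-\eps)c\bigr)=0 . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:covered}
If $A$ is covered after step $t$, then $\Psi_tP(A)+\E[V_{t+1}]\le V_t$.
\end{lemma}

\begin{proof}
Write $p=\Psi_t$, $z=z_t$, $z'=z_{t+1}$ and $\Delta=z-z'=(1+\eps)\rho/m$. Let $y$ attain the minimum in $V_t$, and let $Y=V_{t+1}-cz'$ be the minimum in $V_{t+1}$. We have to show that
\begin{equation}
\label{eq:goal}
pP(A)+\E[Y]\le g_y(z,p)+c\Delta .
\end{equation}
Since $A$ is covered, Lemma~\ref{lem:price} gives $p\le\rho(T-\phi(A,C_t))/m$. Also $\phi(A,C_t)/T\ge P(A)/(1+\eps)\ge P(A)/2$, and $q(x)\le\|x-y\|^2$. Hence, for every $x\in A$,
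\begin{equation}
\label{eq:rate}
pP(x)\le\Delta\Bigl(1-\frac{P(A)}2\Bigr)\|x-y\|^2 .
\end{equation}

\emph{Case 1: $y$ is inner.} By \eqref{eq:rate} and \eqref{eq:centroid}, $pP(A)\le\Delta(c+\xi_y)$. Together with $Y\le\xi_yz'$, this gives \eqref{eq:goal}.

\emph{Case 2: $y$ is outer and $g_y(z,p)=p$.} We use \eqref{eq:super}. If $c_{t+1}\notin A$, then $Y\le\widetilde\Psi_t$. If $c_{t+1}=x\in A$, then $p+Y\le\widetilde\Psi_t+g_x(z',p)$. By Lemma~\ref{lem:hit} and $p\le\rho T/m$,
\[
pP(A)+\E[Y]\le\E[\widetilde\Psi_t]+2(1+\eps)Sp/T\le p+2S\Delta\le p+c\Delta .
\]

\emph{Case 3: $y$ is outer and $g_y(z,p)=f_y(z,p)<p$.} Let $\pi\le P(A)$ be the probability that $c_{t+1}$ is an inner point of $A$. In that event $Y\le0$ and $\widetilde\Psi_t=p$. In any event $Y\le f_y(z',\widetilde\Psi_t)$. So Jensen's inequality and \eqref{eq:super} give
\[
\E[Y]\le\E[f_y(z',\widetilde\Psi_t)]-\pi f_y(z',p)\le(1-\pi)f_y(z',p).
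\]
Write $F=f_y(z,p)$ and $F'=f_y(z',p)$, and let $G=(F+F')/(2p)\in[0,1]$. With $\theta=\frac{\kappa_yz}{2p+\kappa_yz}$ and $\theta'=\frac{\kappa_yz'}{2p+\kappa_yz'}$, a direct computation shows
\[
G\kappa_y=\xi_y(\theta+\theta')\qquad\text{and}\qquad F-F'=\Delta\,\xi_y(1-\theta)(1-\theta').
\]
Since $\eta_x\in[0,1]$ vanishes on outer points, \eqref{eq:rate} and \eqref{eq:centroid} give
\[
pP(A)-pG\pi\le\sum_{x\in A}pP(x)(1-G\eta_x)\le\Delta\Bigl(1-\frac\pi2\Bigr)(c+\xi_y-G\kappa_y).
\]
Therefore
\begin{align*}
pP(A)+(1-\pi)F'-F&=\bigl(pP(A)-pG\pi\bigr)-\Bigl(1-\frac\pi2\Bigr)(F-F')\\
&\le\Delta\Bigl(1-\frac\pi2\Bigr)\bigl(c+\xi_y(1-\theta-\theta')-\xi_y(1-\theta)(1-\theta')\bigr)\\
&=\Delta\Bigl(1-\frac\pi2\Bigr)(c-\xi_y\theta\theta')\le c\Delta ,
\end{align*}
and \eqref{eq:goal} follows.
\end{proof}

It remains to put these steps together.

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
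By Lemmas~\ref{lem:uncovered} and~\ref{lem:covered}, the sum of $V_t$ and the charges to $A$ up to step $t$ is a supermartingale. As $V_t\ge0$, the expected total charge is at most $\E[V_1]$. We have $V_1\le cz_1+\xi_xz_1$ if $c_1=x\in A$, and $V_1\le cz_1$ otherwise. Moreover,
\[
\sum_{x\in A}\Pr[c_1=x]\,\xi_x\le\frac S{|X|}\sum_{x\in A}\bigl((1+\eps)r_x-(1-\eps)\rho\bigr)=0 .
\]
Hence $\E[V_1]\le cz_1=(1+\rho)(1+\eps)\rho H_{k-1}S=2\rho^2H_{k-1}S$.
\end{proof}

\section{Analysis of the Sampling Process}
\label{sec:process}

In this section we prove Lemma~\ref{lem:spare} and finish the proof of Theorem~\ref{thm:advantage}. We call the element of weight $h$ the \emph{spare}. As long as the spare has not been drawn, the adversary stalls by keeping light elements alive. Once it has been drawn, the adversary removes the light elements as fast as it can, so that a heavy element comes last.

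The obstacle is that probabilities sum to one: elements that carry almost all of the weight can be neither sped up nor slowed down. We therefore use many classes of elements, which take turns in carrying the weight. We describe them on a logarithmic scale, on which a class of height $\nu$ has about $k^\nu$ elements. Fix constants $0<a<b<\eps$. The multiplier $1-a$ is called \emph{slow} and the multiplier $1+b$ is called \emph{fast}.

\begin{definition}
\label{def:plan}
A \emph{plan} has finitely many classes and breakpoints $0=s_0<s_1<\dots<s_r$. Each class $j$ has a nonincreasing weight $w_j(t)>0$ and a multiplier $\beta_j(t)\in[1-a,1+b]$, both constant on each $[s_l,s_{l+1})$. Its \emph{height} is $\nu_j(t)=\nu_j(0)-\int_0^t\beta_jw_j$, where $0<\nu_j(0)\le1$. We require the following.
\begin{enumerate}
\item On each open interval $(s_l,s_{l+1})$, one class, the \emph{leader}, has multiplier $1$ and is strictly higher than all other classes. The first leader is strictly highest also at time $0$.
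\item If a class has the same height as the new leader at a breakpoint $s_l$ with $0<l<r$, then the new leader has at most $1+a$ times its weight at time $s_l$.
\item At time $s_r$, the last leader has positive height and all other classes have negative height.
\end{enumerate}
The \emph{prize} of the plan is the final weight of the last leader.

A \emph{tree} with branching times $0=t_0<t_1<\dots<t_m$ consists of plans $\Pi_1,\dots,\Pi_m$ with the same classes and initial heights. The breakpoints of $\Pi_i$ must begin with $t_0,\dots,t_i$ and continue past $t_i$, and $\Pi_i$ must agree with $\Pi_m$ on $[0,t_i)$. If $W_i$ is the prize of $\Pi_i$, the \emph{value} of the tree is $\sum_{i=1}^m(t_i-t_{i-1})W_i$.
\end{definition}

We first show that an adversary can follow a tree, and then construct trees of large value.

\begin{lemma}
\label{lem:execute}
Fix a tree of value $\Lambda$ and $\zeta>0$. For every sufficiently large $k$, there is a set $E$ of at most $k/2$ elements with the following properties.
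\begin{enumerate}
\item After adding a spare of sufficiently small weight $h$, some adversary makes the expected weight of the last element at least $(1-\zeta)(1+b)\Lambda h\ln k$.
\item Without a spare, some adversary makes the last element have weight $W_1$ with probability at least $1-\zeta$. The average weight in $E$ is at most $1+\zeta$ times the initial weight of the first leader.
\end{enumerate}
If the weights in the tree are constant in time, these adversaries are static.
\end{lemma}

\begin{proof}
\emph{Removing ties.} We modify each plan on a window $[s_l-\gamma_l,\,s_l+K\gamma_l)$ around each breakpoint $s_l$ with $0<l<r$. In the window, the weights are those of the plan at time $s_l$, the new leader has multiplier $1$, and all other classes are fast. The constants $K,\gamma_1,\gamma_2,\dots$ are the same for all plans. We choose $K$ large, and then all $\gamma_l$ small, with each $\gamma_l$ sufficiently small compared with $\gamma_{l+1}$. The first $l$ windows change the heights by $O(K\gamma_l)$, which is negligible compared with $\gamma_{l+1}$.

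We claim that outside the windows, the leader is still strictly higher than every other class. Between windows $l$ and $l+1$ the gap to another class is affine, so it suffices to check the two ends.
\begin{itemize}
\item At the right end, the original gap is $\Omega(\gamma_{l+1})$ by condition~1, which outweighs the change.
\item At the left end, the claim is clear if the original gap at $s_l$ is positive. If that gap is zero, the modified gap is at least $-C\gamma_l$ when the window opens, with $C$ independent of $K$. By condition~2, it grows throughout the window at rate at least $(b-a)w_{\min}$, where $w_{\min}$ is the smallest weight in the tree. It is thus positive when the window closes, provided that $K(b-a)w_{\min}>C$.
\end{itemize}
At times $0$ and $s_r$ the original gaps are positive, so the claim holds there too. Condition~3 is preserved, and it implies that the leader always has positive height. By compactness, there is $\lambda>0$ such that, outside the windows, the height of the leader is at least $\lambda$ and exceeds all other heights by at least $\lambda$.

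From now on we use the modified plans. Put $t_0'=0$ and $t_i'=t_i-\gamma_i$. Then $\Pi_i$ agrees with $\Pi_m$ before $t_i'$.

\emph{A process in continuous time.} Let $J$ be the number of classes and $L=\ln(k/2J)$. The set $E$ has $\lfloor e^{L\nu_j(0)}\rfloor$ elements of class $j$, each of weight $w_j(0)$. Following a plan means that each element of class $j$ has weight $w_j(t)$ and is deleted independently at rate $L\beta_j(t)w_j(t)$. The size of class $j$ at time $t$ is then binomial with mean $(1+o(1))e^{L\nu_j(t)}$, where $o(1)$ refers to $k\to\infty$.

Cut the time outside the windows into finitely many pieces, on each of which every height changes by at most $\lambda/4$. Fix a piece $[t',t'']$, and let $\nu$ be the height of the leader at $t''$. By Chebyshev's inequality, with probability $1-o(1)$ the leader has at least $e^{L\nu}/2$ elements at $t''$. Every other class has height at most $\nu-3\lambda/4$ at $t'$. By Markov's inequality, with probability $1-o(1)$ it has at most $e^{L(\nu-\lambda/2)}$ elements at $t'$. Class sizes only decrease, so these bounds hold on the whole piece. Markov's inequality also shows that classes of negative final height die out.

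Thus the following \emph{good event} has probability $1-o(1)$: outside the windows the leader always carries a $1-o(1)$ fraction of the weight, even if we count a spare of weight $h\le1$, and at the end of the plan the last leader is the only nonempty class.

Make the spare fast at all times, so that it is deleted at rate $L(1+b)h$. A deletion at time $t$ picks an element with probability equal to its share of the weight times $\beta/\bar\beta$. Here $\beta$ is its multiplier, and $\bar\beta$ is the weighted average of the multipliers of the surviving elements. In a window, $\beta/\bar\beta\in[\frac1{1+b},1+b]$. Outside the windows, $\bar\beta=1+o(1)$ on the good event. So on the good event, $\beta/\bar\beta\in[1-\eps,1+\eps]$ at all times.

\emph{The adversary.} In each round, the adversary privately draws the time of the next deletion. It lowers the weights to their values at that time, and chooses the distribution proportional to the rates at that time. If this distribution is not allowed, or the plan has ended, it stops interfering for good. It starts by following $\Pi_m$. If the spare is deleted during $(t_{i-1}',t_i']$, it switches to $\Pi_i$.

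As $h\to0$, the probability that the spare is deleted during this interval is asymptotic to $L(1+b)h(t_i'-t_{i-1}')$. Given its deletion time, the other elements follow $\Pi_i$, and on the good event the last element has weight $W_i$. Summing over $i$ proves the first claim, because the $\gamma_i$ can be arbitrarily small and $L=(1-o(1))\ln k$. For the second claim, follow $\Pi_1$ and recall that the first leader is strictly highest at time $0$.
\end{proof}

\begin{lemma}
\label{lem:tree}
Let $0=t_0<\dots<t_m$ and $d_0>\dots>d_m>0$. Let $N$ be the continuous function on $[0,t_m]$ with $N(0)=1$ and slope $-d_i$ on $(t_i,t_{i+1})$, and assume $N(t_m)>0$. For $1\le i\le m$, put
\[
\tau_i=t_i+\frac{N(t_i)}{(1+a)d_i},\qquad W_i^*=\min_{0\le t\le t_i}\frac{N(t)}{(1-a)(\tau_i-t)} .
\]
Then there is a tree with these branching times whose first leader has weight $d_0$ and whose prizes $W_i$ are arbitrarily close to $W_i^*$. If moreover
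\begin{equation}
\label{eq:static}
N(t_i)=(1-a)\,d_i\,(1-t_i)\qquad\text{for all } 0\le i\le m,
\end{equation}
then all weights can be taken constant in time.
\end{lemma}

\begin{proof}
In $\Pi_i$, the maximum height will follow $N$ up to time $t_i$ and a function $N_i$ afterwards. We start by defining $N_i$.

For $t\le t_i$ we have $N(t)\ge N(t_i)+d_i(t_i-t)\ge d_i(\tau_i-t)$, so $W_i^*\ge d_i/(1-a)>(1+a)d_i$. Choose any $W_i$ with $(1+a)d_i<W_i<W_i^*$, and numbers
\[
(1+a)d_i=u_1<u_2<\dots<u_n=W_i\qquad\text{with}\qquad u_{l+1}\le(1+a)u_l .
\]
The function $N_i$ starts at $N_i(t_i)=N(t_i)$ and has slope $-u_l$ on $(\sigma_{l-1},\sigma_l)$. Here $\sigma_0=t_i$, the time $\sigma_1<\tau_i$ is sufficiently close to $\tau_i$, and the later times satisfy
\begin{equation}
\label{eq:sigma}
\frac{N_i(\sigma_l)}{(1+b)u_l}<\sigma_{l+1}-\sigma_l<\frac{N_i(\sigma_l)}{u_{l+1}} .
\end{equation}
Then $N_i$ stays positive and $\sigma_n<\tau_i$. The value $N_i(\sigma_1)=u_1(\tau_i-\sigma_1)$ can be made as small as we wish. The numbers $n$, $u_l$ and $\sigma_l$ depend on $i$. The breakpoints of $\Pi_i$ are $t_0,\dots,t_i,\sigma_1,\dots,\sigma_n$.

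\emph{Classes and weights.} For each $0\le l<m$ there is a class called \emph{filler} $l$, with base weight $d_l$. For each $1\le i\le m$ there is a \emph{chain} $i$ of classes with base weights $u_1,\dots,u_n$. If \eqref{eq:static} holds, which we call the static case, every class always has its base weight. Otherwise, in $\Pi_i$ a class of base weight $w$ has weight $\max\{w,d_l\}$ on $[t_l,t_{l+1})$ for $l<i$, and weight $\max\{w,d_i\}$ from $t_i$ on.

\emph{Multipliers in $\Pi_i$.} For $l<i$, filler $l$ has multiplier $1$ on $[t_l,t_{l+1})$. The $l$-th class of chain $i$ has multiplier $1$ on $[\sigma_{l-1},\sigma_l)$. Each of these classes is slow before its interval and fast after it. The remaining fillers are slow before $t_i$ and fast afterwards. A chain $i'\ne i$ is slow before $\min\{t_i,t_{i'}\}$ and fast afterwards. Thus $\Pi_i$ agrees with $\Pi_m$ before $t_i$.

\emph{Initial heights.} We choose them so that filler $l$ has height $N(t_l)$ at time $t_l$ in $\Pi_m$, and the $l$-th class of chain $i$ has height $N_i(\sigma_{l-1})$ at time $\sigma_{l-1}$ in $\Pi_i$. They are positive, and the next paragraph shows that they are at most $N(0)=1$.

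\emph{Before the branching time.} Consider $\Pi_m$ on $[0,t_m]$. Before $t_l$, filler $l$ and the first class of chain $l$ fall strictly more slowly than $N$, because $(1-a)(1+a)d_l<d_l$. So they are strictly below $N$ until they meet it at $t_l$.

Next consider any other class of chain $i$, with base weight $u$. At a time $t\le t_i$ from which on it has its base weight, its height is at most
\begin{equation}
\label{eq:line}
N_i(\sigma_1)+(1-a)\,u\,(\tau_i-t).
\end{equation}
Since $u\le W_i<W_i^*$, this is less than $N(t)$ if $\sigma_1$ is close enough to $\tau_i$. At earlier times the class is slow and has weight $|N'|$. It then falls more slowly than $N$, so it is below $N$ at those times too.

Finally, a class that has become fast falls strictly faster than $N$. So filler $l$ is the leader on $(t_l,t_{l+1})$. At time $t_l$, only fillers $l-1$ and $l$ and the first class of chain $l$ can have height $N(t_l)$, and all of them have weight at least $d_l$. The new leader has weight $d_l$ or, in $\Pi_l$, weight $(1+a)d_l$. Hence condition~2 holds at $t_l$.

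\emph{After the branching time.} Consider $\Pi_i$. We claim that every class $j$ satisfies
\begin{equation}
\label{eq:kill}
\nu_j(t_i)\le w_j(t_i)\,N(t_i)/d_i .
\end{equation}
Outside the static case, this follows from $\nu_j(t_i)\le N(t_i)$ and $w_j(t_i)\ge d_i$. In the static case, the right-hand side is $(1-a)w_j(1-t_i)$. Every height falls at rate at least $(1-a)w_j$, so it suffices to show $\nu_j(0)\le(1-a)w_j$. For filler $l$ and the first class of chain $l$, we have $\nu_j(0)=N(t_l)+(1-a)w_jt_l$ and $w_j\ge d_l$, so this follows from \eqref{eq:static}. For the other classes of chain $l$, it follows from \eqref{eq:line} with $t=0$, because \eqref{eq:static} implies $\tau_l<1$ and $N_l(\sigma_1)$ is as small as we wish.

The classes outside chain $i$ are fast after $t_i$. By \eqref{eq:kill}, their heights are negative after time $t_i+N(t_i)/((1+b)d_i)<\tau_i$, and we take $\sigma_1$ later than this. Their heights are affine and start at or below $N_i(t_i)$, so they are strictly below $N_i$ at all times after $t_i$.

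It remains to check chain $i$. Taking $t=t_i$ in the definition of $W_i^*$ shows $(1-a)W_i<u_1$. So the $l$-th class falls more slowly than $N_i$ while it is slow, and it is strictly below $N_i$ before $\sigma_{l-1}$. It follows $N_i$ until $\sigma_l$. If $l<n$, it then falls at rate $(1+b)u_l>u_{l+1}$, and by \eqref{eq:sigma} its height is negative from $\sigma_{l+1}$ on. At $\sigma_l$ only classes $l$ and $l+1$ are tied, and $u_{l+1}\le(1+a)u_l$. All three conditions of Definition~\ref{def:plan} hold, and the prize is $W_i$.
\end{proof}

We can now prove Lemma~\ref{lem:spare} by choosing the function $N$. Write $\rho_a=\frac{1+a}{1-a}$.

\begin{proof}[Proof of Lemma~\ref{lem:spare}]
By Lemmas~\ref{lem:execute} and~\ref{lem:tree}, it suffices to make $\sum_i(t_i-t_{i-1})W_i^*$ approach $\rho_a$ in general, and $\frac{\rho_a}2\bigl(1+\frac{\ln(1+a)}a\bigr)$ subject to \eqref{eq:static}. We then let $a$ and $b$ tend to $\eps$.

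\emph{General adversaries.} Let $\omega=1-m^{-1/2}$, $d_i=\omega^i$ and $N(t_i)=1-\frac i{m+1}$. Then $t_i-t_{i-1}=\frac{\omega}{(m+1)d_i}$, and summing a geometric series gives $t_i\le m^{-1/2}/d_i$. Hence
\[
W_i^*\ge\frac{N(t_i)}{(1-a)\tau_i}\ge\frac{d_i}{1-a}\Bigl(\frac1{1+a}+\frac{m^{-1/2}}{N(t_i)}\Bigr)^{-1}.
\]
As $m\to\infty$, all but $o(m)$ indices have $N(t_i)\ge m^{-1/4}$, and for them $W_i^*\ge(1-o(1))\rho_ad_i$. So the sum is at least $(1-o(1))\rho_a$.

\emph{Static adversaries.} Let $\alpha=\frac1{1-a}$. For $a<\omega<1$, put $\omega'=\frac{\omega-a}{1-a}<\omega$, and let
\[
t_i=1-\omega^i,\qquad d_i=\alpha\,(\omega'/\omega)^i .
\]
Then $N(t_i)=(\omega')^i$, and \eqref{eq:static} holds. Also $\tau_i=1-\frac{2a}{1+a}(1-t_i)$. Let $\omega\to1$ and $m\to\infty$ in such a way that $\omega^m\to\delta\in(0,1)$. Since $\ln\omega'/\ln\omega\to\alpha$, the function $N(t)$ converges uniformly to $(1-t)^\alpha$. Substituting $y=1-t_i$ and $x=1-t$, we see that the sum converges to $\int_\delta^1W(y)\,dy$, where
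\[
W(y)=\alpha\min_{y\le x\le1}\frac{x^\alpha}{x-\frac{2a}{1+a}\,y}.
\]
Let $y_0=(1+a)/2$. The function being minimized decreases up to $x=y/y_0$ and increases afterwards. Therefore
\[
W(y)=\alpha^2(y/y_0)^{\alpha-1}\quad\text{for } y\le y_0,\qquad W(y)=\frac{\alpha}{1-ay/y_0}\quad\text{for } y\ge y_0 .
\]
The integral over $[0,y_0]$ is $\alpha y_0=\rho_a/2$. The integral over $[y_0,1]$ is
\[
\frac{\alpha y_0}a\ln\frac{1-a}{1-a/y_0}=\frac{\rho_a}{2}\cdot\frac{\ln(1+a)}a .
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advantage}]
By Lemma~\ref{lem:price}, the expected average weight after any round is at most the initial price, which is at most $\rho$ times the initial average. For the lower bound, take the static tree from the last proof with $m=1$. Its first leader has weight $d_0=\alpha$, and $W_1^*\to\alpha\rho_a$ as $\omega\to1$. By the second part of Lemma~\ref{lem:execute}, the adversarial advantage is at least $\rho_a$ for every $a<\eps$.
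\end{proof}

\begin{thebibliography}{BERS20}

\bibitem[AV07]{AV07}
D.~Arthur and S.~Vassilvitskii.
k-means++: The advantages of careful seeding.
In \emph{SODA}, 2007.

\bibitem[BERS20]{BERS20}
A.~Bhattacharya, J.~Eube, H.~R\"oglin, and M.~Schmidt.
Noisy, greedy and not so greedy k-means++.
In \emph{ESA}, 2020. arXiv:1912.00653.

\bibitem[Das13]{Das13}
S.~Dasgupta.
Algorithms for $k$-means clustering.
Lecture notes, UC San Diego, 2013.

\bibitem[G\"OR23]{GOR23}
C.~Grunau, A.~A. \"Oz\"udo\u{g}ru, and V.~Rozho\v{n}.
Noisy k-means++ revisited.
In \emph{ESA}, 2023. arXiv:2307.13685.

\bibitem[G\"ORT23]{GORT23}
C.~Grunau, A.~A. \"Oz\"udo\u{g}ru, V.~Rozho\v{n}, and J.~T\v{e}tek.
A nearly tight analysis of greedy k-means++.
In \emph{SODA}, 2023. arXiv:2207.07949.

\bibitem[KN26]{KN26}
H.~Kaplan and D.~Naori.
Tight bounds for $k$-median++ and improved bounds for $k$-means++.
arXiv:2611.18544, 2026.

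\bibitem[MRS20]{MRS20}
K.~Makarychev, A.~Reddy, and L.~Shan.
Improved guarantees for k-means++ and k-means++ parallel.
In \emph{NeurIPS}, 2020. arXiv:2010.14487.

\bibitem[Red26]{Red26}
A.~Reddy.
The exact approximation ratio of $k$-means++.
arXiv:2611.14573, 2026.

\bibitem[Sha26]{Sha26}
P.~Shah.
Noisy $k$-means++ is not too noisy.
arXiv:2608.02318, 2026.

\end{thebibliography}

\end{document}
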